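# Twisted loop transgression as a difference of two prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noohi and Young constructed loop transgression maps for $\mathbb Z_2$-graded groupoids, including one in which odd arrows reverse loops. We give a short proof of their theorem. The two halves of the circle give two prism homotopies between the same pair of functors. Their difference is automatically a chain map, and reflection changes its sign. This yields a new formula for reflection twisted transgression, with $n+1$ terms on an $n$-simplex. Applying the Alexander–Whitney and shuffle maps to the same difference gives exactly the Noohi–Young formula, which has up to $2^{n+1}-1$ terms.

## 1. Known results and what is new

Let $\hat{\mathcal G}$ be a groupoid with a *grading*, that is, a functor $\pi$ to the group $\{\pm1\}$. An arrow $g$ is *even* if $\pi(g)=1$ and *odd* otherwise.

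For $a\in\{0,1\}$, let $L_a$ be the groupoid whose objects are the even loops $\gamma:x\to x$ of $\hat{\mathcal G}$, and in which each arrow $g$ of $\hat{\mathcal G}$ with source $x$ gives an arrow
$$g:\ \gamma\longrightarrow g\,\gamma^{\pi(g)^a}g^{-1}.$$
It inherits the grading $\pi$. In the notation of [NY], $L_0=\Lambda_\pi\hat{\mathcal G}$ is the quotient loop groupoid and $L_1=\Lambda^{\rm ref}_\pi\hat{\mathcal G}$ is the unoriented quotient loop groupoid.

**Known results.** For ungraded finite groupoids, Willerton [W] showed that loop transgression is given by inserting the loop in each position of a simplex, with alternating signs. Other treatments of this formula, including derivations from the shuffle map, are in [ARZ, TX, C, SS]. Low-degree formulas with loop reversal were used by Young [Y1, Y2].

The main theorem of Noohi and Young [NY, Theorem 1, comprising Theorems 2.5 and 2.6] treats all degrees. For essentially finite $\hat{\mathcal G}$ it gives cochain maps
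$$\tau_\pi:C^{\bullet+\pi}(\hat{\mathcal G})\to C^{\bullet-1+\pi}(L_0),\qquad
\tau^{\rm ref}_\pi:C^{\bullet+\pi}(\hat{\mathcal G})\to C^{\bullet-1}(L_1)$$
with explicit formulas. Their Theorem 2.7 adds a variant $\tilde\tau^{\rm ref}_\pi:C^\bullet(\hat{\mathcal G})\to C^{\bullet-1+\pi}(L_1)$. Here, as in [NY], a (co)chain map of odd degree anticommutes with the differentials. Later work such as [HY] uses this construction, and we know of no other proof for the maps with loop reversal.

The difficulty is that reflection sends the fundamental cycle $[1]$ of the circle $B\mathbb Z$ to $[-1]$, which is homologous but not equal to $-[1]$. Noohi and Young write down a map $f$ with correction terms in every degree. They then expand $\partial f$ and $f\partial$ and match coefficients, with a case analysis on the positions of the even arrows [NY, Proposition 2.2]. This calculation is the core of their proof.

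**What is new.** We keep the double cover and evaluation functor of [NY], but we neither guess nor verify correction terms.

* Integration over the circle is defined as the difference of two homotopies with the same ends, so it is a chain map by construction (Lemma 2).
* The resulting formula, (1) below, has $n+1$ terms, like Willerton's. Its proof uses no outside result.
* The map $f$ turns out to be the Alexander–Whitney image of this difference (Lemma 3). This proves the theorem for the exact cochain maps of [NY], all three at once.

No finiteness hypothesis is used.

## 2. Statement

An $n$-simplex $c=[g_1|\cdots|g_n]$ of a groupoid $X$ is a diagram
$$x_0\xleftarrow{g_1}x_1\xleftarrow{g_2}\cdots\xleftarrow{g_n}x_n.$$
Its face $d_jc$ omits $x_j$, composing $g_j$ and $g_{j+1}$ if $0<j<n$. Chains are normalized: $C_n(X)$ is the free abelian group on the $n$-simplices, modulo those with an identity entry. For a grading $\kappa$ of $X$, let $C_\bullet(X,\kappa)$ be these groups with the differential
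$$\partial c=\kappa(g_1)\,d_0c+\sum_{j=1}^n(-1)^jd_jc .$$
We omit $\kappa$ when it is trivial. The twisted cochain complex of [NY], with coefficients in an abelian group $A$, is $C^{\bullet+\kappa}(X)=\operatorname{Hom}(C_\bullet(X,\kappa),A)$.

Fix $a,b\in\{0,1\}$. The main case is $a=b=1$. For a simplex $c=[g_1|\cdots|g_n]$ of $L_a$ with vertices $\gamma_0,\dots,\gamma_n$, put
$$\epsilon_0=1,\qquad \epsilon_j=\pi(g_1\cdots g_j)^a,\qquad \ell_j=\gamma_j^{\epsilon_j},\qquad
\tilde g_j=\begin{cases}g_j&\text{if }\epsilon_j=\epsilon_{j-1},\\ \gamma_{j-1}g_j&\text{if }\epsilon_j=-\epsilon_{j-1}.\end{cases}$$

The **short formula** is
$$S(c)=\sum_{i=0}^n(-1)^i\epsilon_i\,[\tilde g_1|\cdots|\tilde g_i|\gamma_i|g_{i+1}|\cdots|g_n].\tag{1}$$

The **Noohi–Young formula** is
$$T(c)=\sum_{k=0}^{r}(-1)^{bk}\,\mathrm{sh}_{k+1}(c),\tag{2}$$
where $r\le n$ is the largest index such that $\epsilon_0,\dots,\epsilon_r$ alternate. The chain $\mathrm{sh}_{k+1}(c)$ is the signed sum of all shuffles of the word $(1,-1,\dots,(-1)^k)$ with the word $(g_{k+1},\dots,g_n)$. In each shuffle, an integer $m$ standing at the vertex $j$, that is, with $j-k$ of the $g$'s to its left, is replaced by the loop $\ell_j^m$.

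**Theorem.** *For every graded groupoid $\hat{\mathcal G}$, formulas (1) and (2) define maps*
$$S,\,T:\ C_\bullet(L_a,\pi^{a+b})\longrightarrow C_{\bullet+1}(\hat{\mathcal G},\pi^b)$$
*with the following properties.*

1. *$\partial S+S\partial=0$.*
2. *$\partial T+T\partial=0$. For $(a,b)=(0,1),\ (1,1),\ (1,0)$, the cochain map $\lambda\mapsto\lambda\circ T$ equals $\tau_\pi,\ \tau_\pi^{\rm ref},\ \tilde\tau_\pi^{\rm ref}$ respectively.*
3. *$S-T=\partial K-K\partial$ for a map $K$ of degree $2$. Hence $S$ and $T$ induce the same map on cohomology.*

Part 2 is the theorem of Noohi and Young. Parts 1 and 3 are new. If $a=0$, or if all the $g_j$ are even, both formulas reduce to Willerton's sum
$$\sum_{i=0}^n(-1)^i[g_1|\cdots|g_i|\gamma_i|g_{i+1}|\cdots|g_n].$$

## 3. Two prisms

We first recall the classical prism operator (compare [H, proof of Theorem 2.10]).

**Lemma 1.** *Let $\nu:F\Rightarrow F'$ be a natural transformation between functors of groupoids. For a simplex $c=[g_1|\cdots|g_n]$ with vertices $y_0,\dots,y_n$, put*
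$$P_\nu(c)=\sum_{i=0}^n(-1)^ip_i(c),\qquad p_i(c)=[F'g_1|\cdots|F'g_i|\nu_{y_i}|Fg_{i+1}|\cdots|Fg_n].$$
*Then $\partial P_\nu+P_\nu\partial=F-F'$.*

*Proof.* If $c$ has an identity entry, so does each $p_i(c)$. Thus $P_\nu$ is defined on normalized chains.

We have $d_jp_i=p_{i-1}d_j$ for $j<i$ and $d_jp_i=p_id_{j-1}$ for $j>i+1$. These faces contribute $-P_\nu\partial$ to $\partial P_\nu$. For $1\le i\le n$, naturality of $\nu$ gives $d_ip_i=d_ip_{i-1}$, and these two faces cancel. What remains is $d_0p_0-d_{n+1}p_n=F-F'$. ∎

Now let $Y$ be any groupoid and let $\epsilon$ be any function from its objects to $\{\pm1\}$. Let $B\mathbb Z$ be the groupoid with one object and automorphism group $\mathbb Z$. Define functors $F,F':Y\to B\mathbb Z\times Y$ on an arrow $g:y\to y'$ by
$$F(g)=(0,g),\qquad F'(g)=\Big(\frac{\epsilon(y')-\epsilon(y)}2,\ g\Big).$$
There are two natural transformations $\nu^+,\nu^-:F\Rightarrow F'$, given by
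$$\nu^\pm_y=\Big(\frac{\epsilon(y)\pm1}2,\ \mathrm{id}_y\Big).$$
Indeed, $F'(g)\,\nu^\pm_y$ and $\nu^\pm_{y'}\,F(g)$ both equal $\big((\epsilon(y')\pm1)/2,\ g\big)$. Set
$$P=P_{\nu^+}-P_{\nu^-}:\ C_\bullet(Y)\to C_{\bullet+1}(B\mathbb Z\times Y).$$

One should think of $F,F'$ as the two fixed points of the reflection of a circle, and of $\nu^\pm$ as the two semicircles joining them. This is the usual equivariant cell structure on the circle, familiar from Segal's edgewise subdivision [S].

**Lemma 2.** *We have $\partial P+P\partial=0$. With $\epsilon_i=\epsilon(y_i)$ and $m_j=(\epsilon_{j-1}-\epsilon_j)/2$,*
$$P(c)=\sum_{i=0}^n(-1)^i\epsilon_i\,\big[(m_1,g_1)|\cdots|(m_i,g_i)\,|\,(\epsilon_i,\mathrm{id})\,|\,(0,g_{i+1})|\cdots|(0,g_n)\big].\tag{3}$$

*Proof.* For the first claim, subtract the two instances of Lemma 1. For the second, note that at each vertex $y_i$, the transformation with sign $\epsilon_i$ has component $(\epsilon_i,\mathrm{id})$. The other has an identity component and contributes zero. ∎

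Lemma 2 is all that part 1 of the Theorem needs. For parts 2 and 3 we use the classical Eilenberg–Zilber theorem for normalized chains [EM, Theorem 2.1a], in the following form.

> The Alexander–Whitney map $\mathrm{AW}:C_\bullet(B\mathbb Z\times Y)\to C_\bullet(B\mathbb Z)\otimes C_\bullet(Y)$ is
> $$\mathrm{AW}[(u_1,h_1)|\cdots|(u_N,h_N)]=\sum_{p=0}^N[u_1|\cdots|u_p]\otimes[h_{p+1}|\cdots|h_N].$$
> The shuffle map $\mathrm{EZ}$ sends $[u_1|\cdots|u_p]\otimes[h_1|\cdots|h_s]$ to the signed sum of the shuffles of the arrows $(u_i,\mathrm{id})$ with the arrows $(0,h_j)$. Both are chain maps, and $1-\mathrm{EZ}\,\mathrm{AW}=\partial H+H\partial$ for a homotopy $H$. The maps $\mathrm{AW}$, $\mathrm{EZ}$ and $H$ are natural in both factors.

The homotopy $H$ is needed only for part 3.

**Lemma 3.** *Let $r\le n$ be the largest index such that $\epsilon_0,\dots,\epsilon_r$ alternate. Then*
$$\mathrm{AW}\,P(c)=\epsilon_0\sum_{k=0}^r[\epsilon_0|\epsilon_1|\cdots|\epsilon_k]\otimes[g_{k+1}|\cdots|g_n].\tag{4}$$

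*Proof.* Apply $\mathrm{AW}$ to the term $i=k$ of (3). For $p\le k$ the right factor contains an identity, and for $p\ge k+2$ the left factor contains a $0$. This leaves only $p=k+1$, which gives
$$(-1)^k\epsilon_k\,[m_1|\cdots|m_k|\epsilon_k]\otimes[g_{k+1}|\cdots|g_n].$$
This vanishes unless $m_1,\dots,m_k$ are all nonzero, that is, unless $k\le r$. In that case $m_j=\epsilon_{j-1}$ for $j\le k$, and $(-1)^k\epsilon_k=\epsilon_0$. ∎

## 4. Proof of the Theorem

**The double cover.** Let $Y$ be the double cover of $L_a$. Its objects are pairs $y=(\gamma,\sigma)$ with $\sigma=\pm1$. An arrow $(\gamma,\sigma)\to(\gamma',\sigma')$ is an arrow $g:\gamma\to\gamma'$ of $L_a$ with $\pi(g)=\sigma\sigma'$. Put
$$\epsilon(y)=\sigma^a,\qquad \ell(y)=\gamma^{\epsilon(y)},$$
and form $P$ from this $\epsilon$. Every arrow $g:y\to y'$ satisfies $\ell(y')\,g=g\,\ell(y)$. Hence there is an evaluation functor
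$$\mathrm{ev}:B\mathbb Z\times Y\to\hat{\mathcal G},\qquad \mathrm{ev}(m,g)=\ell(y')^m g .$$

Write $\sigma_j$ for the sign of the $j$th vertex of a simplex, and $\bar c$ for the image in $L_a$ of a simplex $c$ of $Y$. Define
$$q:C_\bullet(Y)\to C_\bullet(L_a,\pi^{a+b}),\qquad q(c)=\sigma_0^{a+b}\,\bar c,$$
$$e:C_\bullet(B\mathbb Z\times Y)\to C_\bullet(\hat{\mathcal G},\pi^b),\qquad e(z)=\sigma_0^{b}\,\mathrm{ev}(z).$$
Both are chain maps: only $d_0$ changes the $0$th vertex, and $\sigma_1=\pi(g_1)\sigma_0$. For $e$ we also use that loops are even, so that $\pi(\mathrm{ev}(m,g))=\pi(g)$.

**Descent.** Let $\zeta$ act on $Y$ by $\sigma\mapsto-\sigma$, on $B\mathbb Z$ by $m\mapsto(-1)^am$, and diagonally on the product. Each simplex of $L_a$ has exactly two lifts, exchanged by $\zeta$. So $q$ is onto, and its kernel is the image of $\zeta-(-1)^{a+b}$.

The involution $\zeta$ multiplies $\epsilon$ by $(-1)^a$. Therefore $\mathrm{ev}\,\zeta=\mathrm{ev}$, and replacing $c$ by $\zeta c$ multiplies every $\epsilon_i$ and $m_j$ in (3) by $(-1)^a$. It follows that
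$$e\zeta=(-1)^be,\qquad P\zeta=(-1)^a\zeta P .$$
Also $\mathrm{EZ}\,\mathrm{AW}$ and $H$ commute with $\zeta$, by naturality. Thus the three right-hand sides below vanish on $\ker q$, and there are unique maps $S,T,K$ with
$$Sq=eP,\qquad Tq=e\,\mathrm{EZ}\,\mathrm{AW}\,P,\qquad Kq=eHP.\tag{5}$$

Since $\partial P=-P\partial$, since $e$, $q$, $\mathrm{EZ}$ and $\mathrm{AW}$ are chain maps, and since $q$ is onto, we obtain
$$\partial S+S\partial=0,\qquad \partial T+T\partial=0 .$$
In the same way, $(S-T)q=e(\partial H+H\partial)P=(\partial K-K\partial)q$, so $S-T=\partial K-K\partial$.

**The formulas.** We check that the maps in (5) are given by (1) and (2). Lift a simplex of $L_a$ with $\sigma_0=1$. Then $\epsilon(y_j)$ and $\ell(y_j)$ are the $\epsilon_j$ and $\ell_j$ of Section 2, and
$$\mathrm{ev}(m_j,g_j)=\tilde g_j,\qquad \mathrm{ev}(0,g_j)=g_j,\qquad \mathrm{ev}(m,\mathrm{id}_{y_j})=\ell_j^m .$$

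Every simplex in (3) has $0$th vertex $y_0$, and $\ell_i^{\epsilon_i}=\gamma_i$. So $e$ turns (3) into (1).

Every shuffle of the $k$th term of (4) has $0$th vertex $y_k$, whose sign is $(-1)^k$ because $k\le r$. So $e\,\mathrm{EZ}$ turns (4) into (2).

**Agreement with [NY].** Sending $y=(\gamma,\sigma)$ to the loop $\ell(y)$ on the sheet $\sigma$ identifies $Y$ with the loop groupoid $\Lambda\mathcal G$ of the double cover $\mathcal G\to\hat{\mathcal G}$. Noohi and Young define the transgression of a cochain $\lambda$ by pulling back along $\mathrm{ev}$ and pushing forward along the circle [NY, §§2.2–2.3]. In our notation, it is the cochain $\mu$ determined by
$$\mu\circ q=\lambda\circ e\circ\mathrm{EZ}\circ f .$$
For $a=0$ they take $f(c)=[1]\otimes c$. For $a=1$ they take
$$f(c)=\epsilon_0[\epsilon_0]\otimes c+\sum_{k=1}^n(-1)^{k-1}\epsilon_{k-1}\,\Delta_k\,[\epsilon_0|{-\epsilon_0}|\cdots|(-1)^k\epsilon_0]\otimes[g_{k+1}|\cdots|g_n],$$
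where $\Delta_k$ is $1$ if $g_1,\dots,g_k$ are all odd and is $0$ otherwise.

In both cases $f(c)$ is the right-hand side of (4). For $a=0$ we have $r=0$ and $\epsilon_0=1$. For $a=1$, the condition $\Delta_k=1$ means $k\le r$, and then $\epsilon_j=(-1)^j\epsilon_0$ for $j\le k$. Thus $f=\mathrm{AW}\,P$, and (5) gives $\mu=\lambda\circ T$. ∎

## 5. Low degrees and notation

This section is not needed for the proof. It lets the reader compare our formulas with those printed in [NY]. Take $a=b=1$.

On a vertex, $S(\gamma)=T(\gamma)=[\gamma]$. On an odd arrow $\omega:\gamma\to\gamma'=\omega\gamma^{-1}\omega^{-1}$,
$$T[\omega]=[\gamma'|\omega]-[\omega|\gamma^{-1}]-[\gamma^{-1}|\gamma],\qquad
S[\omega]=[\gamma'|\omega]+[\omega\gamma^{-1}|\gamma].$$
The first is the formula in the introduction of [NY]. The difference $T[\omega]-S[\omega]$ equals $\partial[\omega|\gamma^{-1}|\gamma]$, so the two transgressions of a twisted $2$-cocycle are equal.

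On a $2$-simplex,
$$\begin{aligned}
T[g_1|g_2]={}&[\ell_0|g_1|g_2]-[g_1|\ell_1|g_2]+[g_1|g_2|\ell_2]\\
&-\Delta_1\big([\ell_1|\ell_1^{-1}|g_2]-[\ell_1|g_2|\ell_2^{-1}]+[g_2|\ell_2|\ell_2^{-1}]\big)+\Delta_2\,[\ell_2|\ell_2^{-1}|\ell_2].
\end{aligned}$$
This is the seven-factor formula displayed after [NY, Theorem 2.6]. By part 3 of the Theorem, on a twisted $3$-cocycle it gives the same cohomology class as
$$S[g_1|g_2]=[\gamma_0|g_1|g_2]-\pi(g_1)\,[\tilde g_1|\gamma_1|g_2]+\pi(g_1g_2)\,[\tilde g_1|\tilde g_2|\gamma_2].$$
In general, when all $n$ arrows are odd, (2) has $\sum_{k=0}^n\binom{n+1}{k+1}=2^{n+1}-1$ terms, while (1) has $n+1$.

Our $g_i$ is the $\omega_{n+1-i}$ of [NY], and our $\gamma_n$ is their $\gamma$. The term $k$ of (2) is the factor $j=n-k$ in their Theorems 2.6 and 2.7. In the October 2019 arXiv text, the indicator in that factor is printed as $\Delta_{n,\dots,n-j}$. It should read $\Delta_{n,\dots,j+1}$, which is our $\Delta_k$, as their definition of $f$, their proof and their low-degree formulas show.
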